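\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cst}{\mathbb{C}^*}
\newcommand{\git}{/\!\!/}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]

\title{A Brieskorn-Slodowy Theorem Beyond Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We extend the correspondence between singularities and adjoint quotients to simple elliptic and cusp singularities which are not complete intersections. For this we restrict the fundamental characters of a Kac-Moody group to a Bruhat cell and divide the cell by a reductive group of conjugations. We obtain the semi-universal deformation of every cusp and every simple elliptic singularity of multiplicity five. In the simple elliptic case the characters cut out Bianchi's quintic, with the Rogers-Ramanujan continued fraction as its parameter. It follows that a cusp has a versal deformation of this Lie theoretic kind if and only if its multiplicity is at most five. The singularities themselves continue to appear beyond this bound: the square of a Coxeter element yields cusps of every multiplicity $m\geq3$, among them all those whose dual cycle has length $m$ and no entry $2$, together with smoothings of double covers of them.
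\end{abstract}

\section{Introduction}
Our purpose is to find surface singularities of high multiplicity, and their deformations, in the adjoint quotients of Kac-Moody groups. The model is Brieskorn's theorem \cite{Br,Sl1}: for a simple group of type A, D or E, the fundamental characters restricted to a subregular slice form the semi-universal deformation of the simple singularity of the same type.

Looijenga \cite{Lo} described the semi-universal base of a cusp of multiplicity at most five by means of an infinite root system. Slodowy \cite{Sl2,Sl3} related this description to the characters of the corresponding Kac-Moody group, with the aim of extending Brieskorn's theorem to simple elliptic and cusp singularities. For simple elliptic singularities of degree at most four this was achieved by Helmke and Slodowy \cite{HS}, see also Grojnowski and Shepherd-Barron \cite{GS} and Davis \cite{Da}. (An extension to degrees $5$ to $9$ is announced in \cite{GS}; we do not know of a published account.) From multiplicity five on there is an obstruction. The fibres of a flat map from a smooth slice to $\C^n$ are complete intersections, and these singularities are not.

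We get around the obstruction by using slices whose base point has a large reductive centraliser. Let $G$ be a Kac-Moody group of rank $n$. As slices we take Bruhat cells $S=U_w\dot w$. For a Coxeter element $w$ this is the Steinberg cross-section, which was studied by Br\"uchert \cite{Bru} and Mohrdieck \cite{Moh} in the affine case and by Mokler \cite{Mok} in the indefinite case. Longer elements were used in finite dimensions in \cite{Se,HL}. If a reductive group $L$ acts on $S$ by conjugations, the fundamental characters define a map
\[
\chi:Z=S\git L\longrightarrow\C^n
\]
near the base point, and now $Z$ may be singular.

Our first main result (Theorem \ref{five}) concerns Looijenga's root systems of degree five, whose Dynkin diagram is a pentagon with five arms. Here $L=SL_2$, and $Z$ is the product of an affine space with the cone over the Grassmannian $Gr(2,5)$. We show that $\chi$ is the semi-universal deformation of the corresponding cusp. For the pentagon itself, that is, for the loop group of $SL_5$, we get every simple elliptic singularity of degree five. Multiplicity five is the exact limit for a statement of this kind about cusps (Corollary \ref{iff}).

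The second main result (Theorem \ref{all}) leaves Looijenga's list. To a cusp whose dual cycle dominates the triangle numbers of some triangulated polygon we attach a Cartan matrix. We then recover the cusp as $\chi^{-1}(0)$, with $w$ the square of a Coxeter element. Cusps of every multiplicity $m\geq3$ occur, though we do not obtain all cusps. The word slice always refers to a Bruhat cell; transversality to conjugacy classes is neither used nor claimed.

A relation between hyperbolic root systems of rank two and cusps was observed by Lepowsky and Moody \cite{LM}. The study of cusps by degeneration to a cycle of planes is borrowed from Stevens \cite{St} and from Gross, Hacking and Keel \cite{GHK}. The expansion of characters along weight spaces is Steinberg's method, in the form used in \cite{Bru,Moh}.

In Section 2 we prove a criterion for recognising a cusp. Section 3 introduces the slices and establishes the convergence of the characters. Section 4 treats multiplicity five, and Section 5 arbitrary multiplicity.

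\section{Cusp Singularities}
\subsection{Basic definitions}
We refer to \cite{Od}, Chapter 4, and \cite{Lo}. Let $d_j$, $j\in\Z/m$, be integers $\geq2$, not all equal to $2$. Define $\tilde v_j\in\Z^2$, $j\in\Z$, by choosing a basis $\tilde v_0,\tilde v_1$ and requiring $\tilde v_{j-1}+\tilde v_{j+1}=d_j\tilde v_j$. The shift $\tilde v_j\mapsto\tilde v_{j+m}$ is a hyperbolic element $\Gamma\in SL_2(\Z)$, and the $\tilde v_j$ span a convex cone $C$ bounded by its eigenlines.

Subdivide the interior of the dual cone by a $\Gamma$-invariant rational fan. The associated toric surface contains an infinite chain of rational curves. Dividing a neighbourhood of the chain by $\Gamma$ and contracting the resulting cycle gives the {\it cusp with dual cycle} $(d_1,\dots,d_m)$. All cusps arise in this way. For $m\geq3$ the multiplicity is $m$, and the cusp is a complete intersection only for $m\leq4$. Cusps are taut: among normal surface singularities they are determined by the weighted graph of a resolution \cite{La}.

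\subsection{A recognition criterion}
Let $Z$ be a positively graded affine Cohen-Macaulay variety of dimension $n+2$ with vertex $0$. Let $\chi:(Z,0)\to(\C^n,0)$ be a holomorphic germ, and let $t_a$ be the term of lowest degree of $\chi_a$. We want to identify $X=\chi^{-1}(0)$. Put
\[
\chi_a^\varepsilon(\zeta)=\varepsilon^{-\deg t_a}\chi_a(\varepsilon\cdot\zeta),\qquad
{\cal X}=\{\chi^\varepsilon=0\}\subset Z\times\C .
\]
The group $\Cst$ acts on $\cal X$, with $\varepsilon$ of degree $-1$. The fibre over $\varepsilon=0$ is $V=\{t=0\}$.

Let $\Sigma$ be a complete fan in $\Z^2$. Let $v_j$, $j\in\Z/m$, be the primitive generators of a regular subdivision, and write $v_{j-1}+v_{j+1}=\bar d_jv_j$. We make two assumptions.
\begin{itemize}
\item[(a)] $\C[V]$ has a homogeneous basis $x_u$, $u\in\Z^2$, where $x_ux_{u'}$ equals $x_{u+u'}$ if $u,u'$ lie in a common cone of $\Sigma$, and $0$ otherwise.
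\end{itemize}
So $V$ is a cycle of toric surfaces, meeting along axes which correspond to the rays of $\Sigma$. The $t_a$ form a regular sequence. Hence $\cal X$ is flat over $\C$, the map $\chi$ is flat, and $X$ is a Cohen-Macaulay surface. Let $x_j$ be a homogeneous lift of $x_{v_j}$ to $Z$.
\begin{itemize}
\item[(b)] If $v_j$ spans a ray of $\Sigma$, then near the corresponding punctured axis the functions $x_{j-1},x_j,x_{j+1},\varepsilon$ embed $\cal X$ as a hypersurface with a homogeneous equation
\[
x_{j-1}x_{j+1}+\varepsilon R=\varepsilon^{e_j}x_j^{d_j}U .
\]
Here $e_j>0$, $R\in(x_{j-1},x_{j+1})^2$, and $U$ is a unit of degree $0$.
\end{itemize}
For the remaining $j$ we put $d_j=\bar d_j$ and $e_j=0$.

\begin{proposition}\label{recog}
If all $d_j\geq2$, then $X$ is the cusp with dual cycle $(d_1,\dots,d_m)$.
\end{proposition}
{\it Proof:} Put $h_j=\deg x_j>0$. Homogeneity gives $h_{j-1}+h_{j+1}+e_j=d_jh_j$. Summing over $j$, we see that not all $d_j$ equal $2$. So $\tilde v_j$, $C$ and $\Gamma$ are defined.

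The piecewise linear function on $C$ with $\tilde v_j\mapsto h_j$ is positive, $\Gamma$-invariant and concave, and it breaks exactly where $e_j>0$. Its linear pieces therefore lie in the dual cone, and they generate the consecutive rays of a $\Gamma$-invariant fan. Let $X'$ be the toric surface of this fan. Writing the character $\tilde v_i$ as $\varepsilon^{h_i}x_i$, the chart of $X'$ at a break $j$ becomes
\begin{equation}\label{chart}
\{x_{j-1}x_{j+1}=\varepsilon^{e_j}x_j^{d_j},\ x_j\neq0\}/\Cst .
\end{equation}

We compare $X'$ with the weighted blow-up $\widetilde X=({\cal X}\setminus(\{0\}\times\C))/\Cst$ of $X$. Its exceptional set is the cycle of rational curves $\mathrm{Proj}\,\C[V]$. Away from the axes, $\cal X$ is locally and equivariantly the product $V\times\C$. The stabilisers there act only on $\varepsilon$, so $\widetilde X$ is smooth. At a node, (b) and the equivariant Morse lemma with parameter $\varepsilon$ identify $\widetilde X$, with its exceptional curves and the divisor $\varepsilon=0$, with (\ref{chart}). In particular $X$ has an isolated singularity, and so it is normal.

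Thus $\widetilde X$ and $X'/\Gamma$ have the same singularities, the same intersection numbers of distinct exceptional curves, and the same multiplicities in the $\mathbb{Q}$-Cartier divisor $\varepsilon=0$. The degree of this divisor on an exceptional curve is that of ${\cal O}(-1)$. It depends only on the graded ring of the corresponding component of $V$, which is the same on both sides. Hence the self-intersection numbers agree as well. So the minimal resolutions of the two surfaces have the same weighted graph, and tautness applies. \qed

\section{Kac-Moody Groups and their Characters}
\subsection{Slices}
Let $A$ be a symmetric generalised Cartan matrix with index set $I$, $|I|=n$. Let $G$ be its Kac-Moody group, with simple roots $\alpha_b$, simple reflections $s_b$ and homomorphisms $\phi_b:SL_2\to G$. Put
\[
g_b(c)=\phi_b\begin{pmatrix}1&c\\0&1\end{pmatrix}\phi_b\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
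\]
For a reduced word $w=s_{b_1}\cdots s_{b_\ell}$ the elements $g=g_{b_1}(c_1)\cdots g_{b_\ell}(c_\ell)$ form the cell $S=U_w\dot w\cong\C^\ell$.

\begin{definition}
A reduced slice is a quotient $Z=S\git L$, where $L$ is a reductive group acting linearly on $S$, preserving the characters and the conjugacy classes of the adjoint group.
\end{definition}

\subsection{Characters}
Let $V(\omega_a)$, $a\in I$, be the fundamental modules \cite{Ka}. For a weight $\mu=\omega_a-\sum k_b\alpha_b$ we call $k_b$ the {\it depth at} $b$, and we write $\mu_b=\mu(\check\alpha_b)$. Every weight other than $\omega_a$ has positive depth at $a$. Since $s_b\mu$ is a weight,
\begin{equation}\label{bound}
k_b\leq\delta_{ab}+\sum_{b'\neq b}|A_{bb'}|k_{b'} .
\end{equation}
The block of $g_b(c)$ from the weight space of $\mu$ to that of $\mu'$ vanishes unless $\mu'=s_b\mu+r\alpha_b$ with $r\geq0$. In that case it is $c^r$ times a constant operator. If $k'_b$ is the depth of $\mu'$ at $b$, then
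\begin{equation}\label{exponent}
r=\delta_{ab}-k_b-k'_b+\sum_{b'\neq b}|A_{bb'}|k_{b'} .
\end{equation}
For an extremal weight $\mu$, that is, one conjugate to $\omega_a$, the weight space is a line. The block from $\mu$ to $s_b\mu$ is then a non-zero constant, and if $\mu_b\geq0$ the block from $\mu$ to itself is $c^{\mu_b}$.

A {\it closed path} is a cyclic sequence of weights joined by such blocks of the successive factors of $g$. Its contribution is the trace of the product of the blocks, which is a multiple of a monomial $c^r=c_1^{r_1}\cdots c_\ell^{r_\ell}$. A path is determined by $r$ and any one of its weights. The {\it character} $\chi_a(g)$ is the sum of all contributions. This is the sum of the traces of $g$ on the weight spaces, as in \cite{Bru,Mok}.

\begin{lemma}\label{conv}
Suppose that all depths along a closed path with monomial $c^r$ are bounded by a linear function of $|r|=\sum r_j$. Then $\chi_a$ converges absolutely near $c=0$.
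\end{lemma}
{\it Proof:} We use the positive definite contravariant Hermitian form on $V(\omega_a)$, see \cite{Ka}, Theorem 11.7. Under $\phi_b(SL_2)$ the module is an orthogonal sum of modules $\mathrm{Sym}^N\C^2$, on which $g_b(1)$ has norm at most $2^N$. If such a summand has the weight $\mu$, then $N$ is at most the right hand side of (\ref{bound}). The multiplicity of $\mu$ is at most $n^{\sum k_b}$. So the coefficient of a path grows at most exponentially in $|r|$, while the number of paths grows polynomially. \qed

An $L$-invariant convergent series defines a holomorphic germ on $S\git L$, see \cite{Lu}. We shall also use that for $A$ indecomposable of indefinite type there is a vector $\tau$ of positive integers such that all entries of $A\tau$ are negative (\cite{Ka}, Theorem 4.3).

\section{The Quotient Map in Multiplicity Five}
Fix integers $p_i\geq1$, $i\in\Z/5$. The Dynkin diagram consists of five chains $(i,0),\dots,(i,p_i-1)$, called {\it arms}, whose initial vertices $i=(i,0)$ are joined to form a pentagon. So $n=\sum p_i$. Consider the slice
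\[
g=\eta_4h_4\,\eta_3h_3\,\eta_2h_2\,\eta_1h_1\,\eta_0h_0,\qquad
h_i=g_i(c_i)g_{i+1}(c_i'),\qquad \eta_i=\prod_{l=1}^{p_i-1}g_{(i,l)}(t_{i,l}).
\]
Between the two occurrences of a letter $i$ there are two of its neighbours, so the word is reduced. It walks once around the pentagon, as in Brink's description of the centraliser of a reflection \cite{Bri}.

Put $\xi_i=(\xi_i^1,\xi_i^2)=(c_i,-c_i')$. In the group $SL_3$ of the vertices $i,i+1$ we have
\begin{equation}\label{step}
h_i(\xi_i)=\begin{pmatrix}\xi_i^1&\xi_i^2&1\\1&0&0\\0&1&0\end{pmatrix},\qquad
h_i(\xi_i)\phi_i(M)=\phi_{i+1}(M)h_i(\xi_iM)
\end{equation}
for $M\in SL_2$. Since $\eta_i$ commutes with $\phi_{i+1}(SL_2)$, conjugation by $L=\phi_0(SL_2)$ preserves $S$ and acts on the five vectors $\xi_i$ in the standard way. Hence $Z=Y\times\C^{n-5}$, where $Y$ is the cone over $Gr(2,5)$. It has the coordinates $y_i=\det(\xi_{i-1},\xi_i)$ and $x_i=\det(\xi_{i-2},\xi_{i+1})$, subject to
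\begin{equation}\label{pluecker}
x_{i-2}x_{i+2}=x_iy_i+y_{i-1}y_{i+1}.
\end{equation}
We put $t_{i,0}=y_i$ and $t_{i,p_i}=1$.

If all $p_i=1$, the type is $A_4^{(1)}$. We then multiply $g$ by the loop rotation which acts by $q^{k_2}$ in depth $k_2$ at the vertex $2$. Here $q$ lies in the punctured unit disk $D^*$.

\begin{theorem}\label{five}
(i) If some $p_i>1$, then $\chi:(Z,0)\to(\C^n,0)$ is a semi-universal deformation of the cusp with dual cycle $(p_0+1,p_2+1,p_4+1,p_1+1,p_3+1)$.

(ii) If all $p_i=1$, then for every $q\in D^*$ the germ of $(\chi,q):Y\times D^*\to\C^5\times D^*$ at $(0,q)$ is a semi-universal deformation of the simple elliptic singularity of degree five with exceptional curve $\Cst/q^{\Z}$.
\end{theorem}
For (i) we compute only those terms of the characters which come from a single arm. A grading by the weight lattice will show that the others do not affect the result. For (ii) we compute the characters completely.

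\subsection{The grading}
We say that a polynomial on $S$ has {\it weight} $\nu\in\Z^I$ if it is homogeneous of degree $\nu_i+\nu_{i+1}$ in $\xi_i$ and of degree $\nu_{(i,l)}$ in $t_{i,l}$, $l\geq1$. Write $\omega_a$ also for the standard basis of $\Z^I$. Then $t_a$ has weight $\omega_a$, and $x_i$ has weight $\omega_{i-1}+\omega_{i+1}-\omega_i$.

We follow closed paths in the order in which the factors act. The depth at $(i,l)$, $l\geq1$, is a constant $k_{(i,l)}$. The depth at $i$ has a value $k_i'$ between the occurrences of $i$ in $h_{i-1}$ and $h_i$, and a value $k_i$ elsewhere. Just before $h_i$ the depth is thus $k_b$ at every $b\neq i$. Let $\chi_{a,k}$ be the sum of the contributions with given $k\in\N_0^I$. It is a finite sum by (\ref{bound}). Let $\beta^{i,l}\in\N_0^I$ have entries $1$ at $(i,0),\dots,(i,l)$ and $0$ elsewhere.

\begin{lemma}\label{terms}
(i) $\chi_{a,k}$ is $L$-invariant of weight $\omega_a-Ak$.

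(ii) $\chi_{a,0}=t_a$, and $\chi_{a,k}=0$ if $k\neq0$ and $k_a=0$.

(iii) Let $a=(i,l)$, and let $k\neq0$ be supported on the arm $i$. Then $\chi_{a,k}=0$ unless $k=\beta^{i,l}$, in which case it is a non-zero multiple of $x_it_{i,l+1}$.
\end{lemma}
{\it Proof:} (i) We get $\chi_{a,k}$ by inserting before each $h_i$ the projection to depth $k_b$ at all $b\neq i$. This projection commutes with $\phi_i(SL_2)$, so (\ref{step}) gives the invariance. Put $\nu=\omega_a-Ak$. By (\ref{exponent}) the exponent of $t_{i,l}$ is $\nu_{(i,l)}$. The exponents of $c_i$ and $c_i'$ are $\nu_i+s$ and $\nu_{i+1}-s$, where $s=(k'_{i+1}-k_{i+1})-(k_i'-k_i)$.

(ii) If $k_a=0$, the weight before $h_i$ is $\omega_a$ for every $i\neq a$, and so $k=0$. Distinct paths with $k=0$ have distinct monomials, and the constant path has coefficient $1$. The invariants of weight $\omega_a$ are the multiples of $t_a$.

(iii) By (\ref{bound}) we have $k'_{i-2}=0$. So the weight before $h_{i-2}$ is $\nu=\omega_a-\sum k_b\alpha_b$, and again distinct paths have distinct monomials. Now $\nu$ is a weight of the module $\bigwedge^{l+1}\C^{p_i+1}$ of the arm, and $\nu_{(i,l')}\geq0$ for $l'\geq1$. Apart from the highest weight there is only one such weight. It has $k=\beta^{i,l}$, it is extremal, and it is the weight of $x_it_{i,l+1}$. This element spans the invariants of weight $\nu$.

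Consider the path which moves from $\nu$ to $s_i\nu$ at the first letter $i$, returns at the second, and otherwise rests. The only negative component of $\nu$ is $\nu_i$, and $s_i\nu$ has component $0$ at all letters in between. So this path has a non-zero contribution. \qed

\subsection{The indefinite case}
Assume that some $p_i>1$. Choose $\tau$ as in Section 3 and put $\tau_{i,p_i}=0$. Along each arm the sequence $\tau_{i,l}$ is convex, hence strictly decreasing. We give an element of weight $\nu$ the degree $\tau\cdot\nu$. Then $\deg x_i>\tau_i-\tau_{i,1}>0$, so $Z$ is positively graded. The degree of $\chi_{a,k}$ is $\tau_a+\|k\|$, where
\[
\|k\|=-\tau\cdot Ak\geq\textstyle\sum_b k_b .
\]
The weight of a monomial depends linearly on its exponents. Together with (\ref{bound}) this shows that Lemma \ref{conv} applies.

Let $T_b$ be the coordinates of $\C^n$, and put $B=\C[T]/(T)^2$.

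\begin{proposition}\label{normal}
Over $B$ the family $\chi=T$ is formally isomorphic to the family given in $Y$ by
\[
y_i=U_i\,x_i^{p_i}+\sum_{r=0}^{p_i-1}\sum_{b\in I}K_{(i,r),b}\,T_b\,x_i^r ,
\]
where the $U_i$ are units of $B[[x_i]]$ and $K$ is an invertible complex $n\times n$ matrix.
\end{proposition}
{\it Proof:} We introduce formal variables $z_b$, $b\in I$, which play the part of the parameters of Vinberg's monoid \cite{Vi}. Give $z^k$ the weight $Ak$ and $T_b$ the weight $\omega_b$. Then the equations $\sum_kz^k\chi_{a,k}=T_a$ are homogeneous. All operations below are homogeneous and converge $z$-adically. The coefficient of $z^k$ in them raises degrees by $\|k\|$, so we may put $z=1$ at the end.

{\sl Step 1.} By Lemma \ref{terms}(ii) we can eliminate the $t_{i,l}$ with $l\geq1$. There remain five equations $y_i=f_i$, with $f_i\in(\C[Y]\otimes B)[[z]]$ of weight $\omega_i$ and $f_i\equiv T_i$ modulo $z$. Put $\gamma^{i,l}=\beta^{i,0}+\dots+\beta^{i,l-1}$ and $T_{i,p_i}=1$. By Lemma \ref{terms}, the terms of $f_i$ whose exponent $k$ is supported on a single arm are
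\begin{equation}\label{horner}
\sum_{l=0}^{p_i}\kappa_{i,l}\,z^{\gamma^{i,l}}T_{i,l}\,x_i^l,\qquad\kappa_{i,l}\in\Cst .
\end{equation}

{\sl Step 2.} We arrange that $f_i$ involves no coordinate of $Y$ other than $x_i$. Consider the four homogeneous derivations which replace $\xi_i$ by $\xi_{i+1}$ or by $\xi_{i+2}$, or $\xi_{i-1}$ by $\xi_{i-2}$ or by $\xi_{i+2}$. Up to sign they map $y_i$ to $x_{i-2},x_{i+1},x_{i+2},x_{i-1}$. So for each $j\neq i$ there is a derivation $D_{ij}$ of $\C[Y]$ with
\begin{equation}\label{deriv}
D_{ij}y_i=x_j,\qquad D_{ij}y_{i'}\in(y_0,\dots,y_4)\quad(i'\neq i).
\end{equation}
We proceed by induction on the order in $z$. A term $z^kQx_j$ of $f_i$ with $j\neq i$ is removed by the automorphism $\exp(z^kQD_{ij})$. The only new terms of the same order are divisible by some $y_{i'}$. In a term divisible by $y_{i'}$ we replace $y_{i'}$ by $f_{i'}$, which is a change of generators of the ideal. In the given order this trades $y_{i'}$ for $T_{i'}$. Since $(T)^2=0$, each order is settled in finitely many steps. Treating a term with exponent $k$ changes only multiples of $z^k$, so the terms (\ref{horner}) are never changed.

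{\sl Step 3.} Fix $i$ and write $p=p_i$, $\gamma^l=\gamma^{i,l}$. Let $z^kPx_i^r$ occur in $f_i$, where $P$ is $1$ or some $T_b$. Then
\begin{equation}\label{weight}
\omega_i-Ak=r(\omega_{i-1}+\omega_{i+1}-\omega_i)+\mathrm{weight}(P).
\end{equation}
Write $k(l)=k_{(i,l)}$ and $k(p)=0$. For $1\leq l<p$, the component $(i,l)$ of (\ref{weight}) says that $k(l-1)-2k(l)+k(l+1)$ is $1$ if $P=T_{i,l}$ and $0$ otherwise. So on the arm $i$, with $s=k(p-1)\geq0$,
\[
k=\gamma^l+s\gamma^p\ \mbox{ if }P=T_{i,l},\ 0\leq l<p,\qquad\quad k=s\gamma^p\ \mbox{ otherwise.}
\]
In the second case the component $i$ of (\ref{weight}) gives $2k(0)\geq r+1$, so $s\geq1$. Comparing degrees with (\ref{horner}) we find, for $0\leq l\leq p$,
\begin{equation}\label{compare}
\|k\|-\|\gamma^l\|=(r-l)\deg x_i+\deg P-\tau_{i,l}.
\end{equation}

If $P=1$, then $k\geq\gamma^p$, and (\ref{compare}) with $l=p$ gives $r\geq p$, with equality only for $k=\gamma^p$. Hence $U_i$ is a unit.

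Now let $P=T_b$ and $r<p$, and use (\ref{compare}) with $l=r$. If $b=(i,r)$, then $k=\gamma^r$, so $K_{(i,r),(i,r)}=\kappa_{i,r}$. If $b=(i,l')$ with $l'<r$, then $\tau_b>\tau_{i,r}$ because $\tau$ decreases along the arm. In all other cases $k\geq\gamma^{r+1}$, and again $\tau_b>\tau_{i,r}$. So $K$ is triangular with non-zero diagonal when $I$ is ordered by the values of $\tau$. \qed

A surface $X\subset Y$ given by equations $y_i=f_i(x)$ is defined in $\C^5$ by the Pfaffians of a skew matrix with entries $\pm x_i,\pm f_i$. By \cite{BE} all its first order deformations come from perturbing this matrix, that is, the embedding $\C^5\to\bigwedge^2\C^5$. Hence perturbing the five equations gives a surjection
\begin{equation}\label{T1}
\textstyle\bigoplus_i{\cal O}_XE_i\longrightarrow T^1(X).
\end{equation}

{\it Proof of Theorem \ref{five}(i):} We first remove the units. The adjacency matrix $J$ of the pentagon has largest eigenvalue $2$, with constant eigenvector, and all other eigenvalues less than $1$. So $\mathrm{diag}(1+1/p_i)-J$ has one negative and four positive eigenvalues. Hence the weights of the five quotients $x_i^{p_i}/y_i$ are linearly independent. We can therefore find a point $u$ of the torus $(\Cst)^5$, with values in $\widehat{\cal O}_{Y,0}\otimes B$, on which these weights take the values $U_i$. Multiplying each coordinate of weight $\nu$ by $u^\nu$ is an automorphism of $\widehat{\cal O}_{Y,0}\otimes B$. It takes the ideal $(y_i-x_i^{p_i})$ to $(y_i-U_ix_i^{p_i})$.

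Thus $X=\chi^{-1}(0)$ is formally, and hence analytically, isomorphic to $X_0=\{y_i=x_i^{p_i}\}\subset Y$. The argument applies to arbitrary units, so it also shows that $x_i^rE_i$ maps to zero under (\ref{T1}) for $r\geq p_i$.

The equations of $X_0$ are the known ones of a cusp \cite{Kar,St}. We read off the cycle from Proposition \ref{recog}. We have $e_i:=\deg x_i^{p_i}-\deg y_i=\|\gamma^{i,p_i}\|>0$. So $V=\{x_ix_{i+1}=0\}$ is a cycle of five planes, with axes in the order $x_0,x_2,x_4,x_1,x_3$. Where $x_i\neq0$, the cone $Y$ is defined by the three relations (\ref{pluecker}) containing $x_i$. Substitute $y_j=\varepsilon^{e_j}x_j^{p_j}$. Two of the relations can be solved for $x_{i\pm1}$, with solutions in the ideal $(x_{i-2},x_{i+2})$. The third then has the form (b) with exponent $p_i+1$. So $X$ is the stated cusp, and $\chi$ is flat.

The derivatives of the equations along $D_{ij}$ lie in the kernel of (\ref{T1}). By (\ref{deriv}) they equal $x_jE_i$ up to terms of higher degree, where $\deg E_i=-\tau_i$. As $T^1(X)$ has finite length, it is spanned by the $x_i^rE_i$, and hence by those with $r<p_i$. By Proposition \ref{normal} the Kodaira-Spencer map of $\chi$ is surjective.

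By \cite{Be,Na}, for a cusp of multiplicity at least five $\dim T^1$ is the multiplicity plus the number of exceptional curves of the minimal resolution. Here this is $5+\sum(p_i-1)=n$. So the Kodaira-Spencer map is bijective. Since the base is smooth, $\chi$ is semi-universal. \qed

\subsection{The affine case}
Let all $p_i=1$, so that $\chi_a=\sum_kq^{k_2}\chi_{a,k}$. Put
\[
\varphi(q)=\prod_{r\geq1}(1-q^r),\qquad\theta_l(q)=\sum_{r\in\Z}(-1)^rq^{r(5r+l)/2}.
\]

\begin{proposition}\label{rr}
We have $\chi_a=\varphi(q)\left(\theta_1(q)\,y_a-q^{\delta_{a,2}}\theta_3(q)\,x_a\right)$.
\end{proposition}
{\it Proof:} We use the semi-infinite wedge space of charge $a$, see \cite{Ka}, Chapter 14. Its basis vectors are configurations of particles on $\Z$, and the vacuum occupies the sites $s\leq a$. It is the tensor product of $V(\omega_a)$ with a polynomial ring having one generator of depth $(r,\dots,r)$ for each $r\geq1$. So it suffices to show that the trace on this space is the expression in brackets.

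By (\ref{step}), $h_i$ acts on each triple of sites $(s,s+1,s+2)$ with $s\equiv i$ modulo $5$ by
\[
e_s\mapsto e_{s+1}+\xi_i^1e_s,\qquad e_{s+1}\mapsto e_{s+2}+\xi_i^2e_s,\qquad e_{s+2}\mapsto e_s .
\]
Call this the {\it junction} $s$. The trace is a signed sum over collision-free motions of the particles which are periodic in the time $i\in\Z/5$.

For $\xi=0$ the particles move along four lanes. Two lanes ascend through all junctions. The other two descend, one through the even and one through the odd junctions, taking three time steps from $s$ to $s-2$. At the junction $s$ a particle may switch from the $l$-th ascending lane to the descending one, with the factor $\xi_s^l$. It can never switch back. Every lane is full near $-\infty$ and empty near $+\infty$. Hence each lane takes part in exactly one switch. So the motions correspond to pairs of junctions $s_1,s_2$ of opposite parity, with monomial $\xi^1_{s_1}\xi^2_{s_2}$.

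{\sl Charge.} Raising one $s_l$ by $2$ adds one particle, and interchanging $s_1$ and $s_2$ adds none. The vacuum at rest has $(s_1,s_2)=(a,a-1)$. So in charge $a$ we have $s_1=a-1-j$ and $s_2=a+j$ with $j\in\Z$.

{\sl Sign.} To compare two motions, replace all sufficiently negative junctions by the identity. This is harmless, as they are full and have determinant $1$. Both motions then permute the same finite number of particles. At the lower end the descending lanes are joined to the ascending ones in a fixed way. At the upper end they are joined according to the parity of $s_1$. Changing this parity changes the number of cycles by one. The vacuum has $j=-1$ and sign $-1$, so the sign is $(-1)^j$.

{\sl Depth.} Just before $h_i$, assign to each particle one fifth of the integer congruent to $i$ which is nearest to its site. Up to a constant, these values add up to $k_{i+2}$. A particle ascending into the junction $u$ thus contributes $u/5$ to $\sum k_b$, and one descending from $u$ to $u-2$ contributes $(3u+1)/5$. For a switch at $s$ we sum the first over $u\leq s$ and the second over those $u\leq s$ with the parity of $s$. The result is $(s^2+2s)/4$, up to a constant depending on that parity. Normalising by the vacuum, we get $\sum k_b=j(j+1)/2$.

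The terms $j$ and $-1-j$ add up to $(-1)^j\det(\xi_{a-1-j},\xi_{a+j})$. For $j=5r$, $5r+1$, $5r+2$ this determinant is $y_a$, $x_a$, $0$. By Lemma \ref{terms}(i), the weight and $\sum k_b$ determine $k$. In the first case $k_b=r(5r+1)/2$, and in the second $k_b=\delta_{ab}+r(5r+3)/2$. \qed

{\it Proof of Theorem \ref{five}(ii):} By the triple product identity $\theta_1$ and $\theta_3$ have no zeros on $D^*$. Rescaling the $\xi_i$ multiplies the ratios $y_a/x_a$ by arbitrary factors with product $1$. So locally in $q$, and up to a rescaling of the target,
\[
\chi_a=y_a-\lambda x_a,\qquad\lambda=q^{1/5}\theta_3(q)/\theta_1(q).
\]
This $\lambda$ is the Rogers-Ramanujan continued fraction. The fibre over $0$ is the cone $X$ given by
\[
x_{i-2}x_{i+2}=\lambda x_i^2+\lambda^2x_{i-1}x_{i+1}.
\]
These are Bianchi's equations. By the classical results of Bianchi and Klein, for this value of $\lambda$ they define a smooth elliptic normal quintic isomorphic to $\Cst/q^\Z$, see \cite{Hu}, Chapter IV, and \cite{Du}. In particular the family is flat.

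By \cite{Pi}, $T^1(X)$ has dimension $5$ in degree $-1$, dimension $1$ in degree $0$, and vanishes in other degrees. By (\ref{T1}) the part of degree $-1$ is spanned by the $E_i$, which are the directions of $\C^5$. The direction $q$ gives a class of degree $0$. It is non-zero because the period of the curve varies to first order. So the Kodaira-Spencer map is bijective. \qed

\subsection{The limit of versality}
\begin{corollary}\label{iff}
A cusp has a versal deformation which is the germ of $\chi:Z\to\C^n$ at some point of a reduced slice if and only if its multiplicity is at most five.
\end{corollary}
{\it Proof:} A cusp of multiplicity $m\geq6$ deforms to a simple elliptic singularity of degree $m$, see \cite{Kar,St}. The semi-universal base of the latter is singular \cite{Pi,Me}. By openness of versality the cusp has no versal deformation with smooth base.

Conversely, by Theorem \ref{five} and openness of versality, it suffices to deform a suitable $X_0$ to a given cusp of multiplicity at most four. Replace the equation for $y_0$ by $y_0=s+x_0^{p_0}$ with $s\neq0$. Near $x=0$ the three relations (\ref{pluecker}) containing $y_0$ define $Y$, and one of them eliminates $x_0$. Up to terms of order at least $p_0$ the other two are
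\[
x_3x_4=x_1^{p_1+1}+sx_2^{p_2},\qquad x_1x_2=x_4^{p_4+1}+sx_3^{p_3}.
\]
After scaling, these include the normal forms \cite{Kar} of all cusps of multiplicity four and, for $p_2=1$, of all hypersurface cusps. For large $p_0$ the omitted terms do not matter, by finite determinacy. \qed

\section{The Square of a Coxeter Element}
Take a triangulation of a convex $m$-gon by diagonals, $m\geq3$, and let $\bar d_j$ be the number of triangles at the vertex $j$. By Conway and Coxeter \cite{CC} there is a complete regular fan with generators $v_j$, $j\in\Z/2m$, in counterclockwise order, such that
\[
v_{j+m}=-v_j,\qquad v_{j-1}+v_{j+1}=\bar d_jv_j .
\]
Moreover $|\det(v_i,v_j)|=1$ exactly for the sides and diagonals $ij$ of the triangulation.

Let $(d_1,\dots,d_m)$ be the dual cycle of a cusp, and assume that $d_j\geq\bar d_j$ for all $j$. Let $u_1,\dots,u_n$ be the list $v_1,\dots,v_m$ with $v_j$ taken $d_j-\bar d_j$ times. Define the Cartan matrix
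\[
A_{ab}=2\delta_{ab}-|\det(u_a,u_b)| .
\]

It is indecomposable of indefinite type. Indeed, every $v_j$ with $\bar d_j=1$ occurs in the list, so there are at least two directions and the diagram is connected. For $m=3$ it properly contains a triangle. For $m\geq4$ two vertices with $\bar d_j=1$ give an entry $A_{ab}\leq-2$, so only the type $A_1^{(1)}$ has to be excluded. That type forces $\bar d=(1,2,1,2)$ and $d=(2,2,2,2)$, which does not belong to a cusp.

The word $w=(s_1\cdots s_n)^2$ is reduced \cite{Sp}. Its slice is
\[
g=g_1(c_1)\cdots g_n(c_n)\,g_1(c_{n+1})\cdots g_n(c_{2n}).
\]
We index positions by $\Z/2n$ and vertices by $\Z/n$, and put $u_{l+n}=-u_l$. The group
\[
H=\Big\{h\in(\Cst)^n:\ \prod_{l=1}^nh_l^{\det(u,u_l)}=1\mbox{ for all }u\in\Z^2\Big\}
\]
acts on $S$ by $c_l\mapsto h_lc_l$, where $h_{l+n}=h_l^{-1}$.

This is an action by conjugation. The coordinate $c_l$ belongs to the root $\beta_l=s_1\cdots s_{l-1}\alpha_l$, and
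\[
\beta_l+\beta_{l+n}=\sum_{l<j<l+n}\det(u_l,u_j)\beta_j .
\]
The $h_l$ satisfy the same recursion multiplicatively. So the element of the adjoint torus with $\beta_l\mapsto h_l$ for $1\leq l\leq n$ has this property for all $l$, and it is fixed by $w$. We also have the involution $\iota:c_l\mapsto c_{l+n}$. It interchanges the two halves of $g$, so it too preserves conjugacy classes.

\begin{theorem}\label{all}
(i) The characters converge near $0$ and are invariant under $H$ and $\iota$.

(ii) On the reduced slice $S\git(H\rtimes\langle\iota\rangle)$, the fibre $\chi^{-1}(0)$ is the cusp with dual cycle $(d_1,\dots,d_m)$.

(iii) On $Z=S\git H$, the map $\chi$ is a smoothing of the cusp of multiplicity $2m$ with dual cycle $(d_1,\dots,d_m,d_1,\dots,d_m)$.
\end{theorem}
{\it Remark:} The zigzag triangulation has all $\bar d_j\leq3$. So for every $m\geq3$ the theorem applies to all cusps with all $d_j\geq3$.
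\medskip

The variety $Z$ is toric of dimension $n+2$, hence Cohen-Macaulay. Put
\[
t_a=c_ac_{a+n},\qquad x_u=\prod_{l\in\Z/2n}c_l^{\max(0,\det(u,u_l))}\quad(u\in\Z^2).
\]
The $x_u$ form a basis of $\C[Z]$ over $\C[t]$. The product $x_ux_{u'}$ is $x_{u+u'}$ times a monomial in exactly those $t_a$ for which the line $\mathbb{R}u_a$ strictly separates $u$ and $u'$. So $V=\{t=0\}$ satisfies condition (a) of Section 2 for the fan $\Sigma$ with rays $\pm u_a$.

Choose $\tau$ as in Section 3 and put $\deg c_l=\tau_l$. Then $x_{\pm u_a}/t_a$ has degree $\sigma_a:=-(A\tau)_a>0$.

\begin{lemma}\label{lead}
Part (i) of the theorem holds, and
\[
\chi_a=t_a+\kappa_a(x_{u_a}+x_{-u_a})+(\mbox{terms of degree}>\deg t_a+\sigma_a),\qquad\kappa_a\neq0 .
\]
\end{lemma}
{\it Proof:} For a closed path let $k_l$, $l\in\Z/2n$, be the depth at the vertex $l$ on the arc from position $l$ to position $l+n$. By (\ref{exponent}) the monomial of the path is
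\[
t_a\prod_{l\in\Z/2n}(x_{u_l}/t_l)^{k_l}.
\]
It is $H$-invariant and has degree $\deg t_a+\sum k_l\sigma_l$. So Lemma \ref{conv} applies. Rotating paths by $n$ steps shows the invariance under $\iota$.

The constant path contributes $t_a$. Every other path has $k_a+k_{a+n}\geq1$. The two paths with $\sum k_l=1$ use only the extremal weights $\omega_a$ and $s_a\omega_a$, whose components at vertices other than $a$ are non-negative. So their contributions are non-zero. \qed

{\it Proof of Theorem \ref{all}:} We check condition (b) for $X=\chi^{-1}(0)\subset Z$. Write $x_j=x_{v_j}$, and let $v_j$ span a ray of $\Sigma$. For any $u$ and large $N$, the vector $u+Nv_j$ lies between $v_{j-1}$ and $v_{j+1}$, and $x_ux_j^N$ is $x_{u+Nv_j}$ times a monomial in $t$. So the open set $x_j\neq0$ of $Z$ is the hypersurface
\begin{equation}\label{wall}
x_{j-1}x_{j+1}=x_j^{\bar d_j}\prod_{a:\,u_a=\pm v_j}t_a
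\end{equation}
in the coordinates $x_{j-1},x_j,x_{j+1},t_1,\dots,t_n$.

By Lemma \ref{lead} and the implicit function theorem, near the punctured axis the equations $\chi^\varepsilon=0$ determine $t$, and
\[
t_a=-\kappa_a\varepsilon^{\sigma_a}\left(x_{u_a}+x_{-u_a}+O(\varepsilon)\right).
\]
Since $x_jx_{-v_j}$ is a non-constant monomial in $t$, we have $x_{-v_j}=O(\varepsilon)$. So each of the $d_j-\bar d_j$ factors $t_a$ in (\ref{wall}) is $\varepsilon^{\sigma_a}x_j$ times a unit of degree $0$. This gives (b) with exponent $d_j$. By Proposition \ref{recog}, $X$ is the cusp with the doubled cycle.

The involution maps $x_u$ to $x_{-u}$. It rotates the exceptional cycle of the weighted blow-up by half a turn, so it acts freely near this cycle. Hence $X/\iota$ has the halved resolution cycle, and its dual cycle is $(d_1,\dots,d_m)$. Taking invariants is exact, so $X/\iota$ is the fibre of $\chi$ on $Z/\iota$. This proves (ii).

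It remains to show that the general fibre of the flat map $\chi:Z\to\C^n$ is smooth. The fibres of the flat map $t:Z\to\C^n$ are reduced surfaces, since they degenerate to $V$. So each of them meets the singular locus of $Z$ in dimension at most one. Suppose that $t_b\neq0$ for all $b\neq a$ at some point of $Z$. Then $x_j\neq0$ there for $v_j=u_a$, and (\ref{wall}) shows that $Z$ is smooth at this point. Hence the singular locus of $Z$ has dimension at most $(n-2)+1$. The general fibre of $\chi$ misses it, and is smooth by Sard's theorem. \qed

\begin{thebibliography}{GHK}
\bibitem[Be]{Be} K. Behnke, On the module of Zariski differentials and infinitesimal deformations of cusp singularities, Math. Ann. 271 (1985).
\bibitem[BE]{BE} D. Buchsbaum, D. Eisenbud, Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3, Amer. J. Math. 99 (1977).
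\bibitem[Br]{Br} E. Brieskorn, Singular elements of semi-simple algebraic groups, Actes Congr\`es Intern. Math. Nice (1970).
\bibitem[Bri]{Bri} B. Brink, On centralizers of reflections in Coxeter groups, Bull. London Math. Soc. 28 (1996).
\bibitem[Bru]{Bru} G. Br\"uchert, Trace class elements and cross-sections in Kac-Moody groups, Canad. J. Math. 50 (1998).
\bibitem[CC]{CC} J. H. Conway, H. S. M. Coxeter, Triangulated polygons and frieze patterns, Math. Gazette 57 (1973).
\bibitem[Da]{Da} D. Davis, On subregular slices of the elliptic Grothendieck-Springer resolution, arXiv:2004.13268.
\bibitem[Du]{Du} W. Duke, Continued fractions and modular functions, Bull. Amer. Math. Soc. 42 (2005).
\bibitem[GHK]{GHK} M. Gross, P. Hacking, S. Keel, Mirror symmetry for log Calabi-Yau surfaces I, Publ. Math. IHES 122 (2015).
\bibitem[GS]{GS} I. Grojnowski, N. I. Shepherd-Barron, Del Pezzo surfaces as Springer fibres for exceptional groups, arXiv:1507.01872.
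\bibitem[HL]{HL} X. He, G. Lusztig, A generalization of Steinberg's cross-section, arXiv:1103.1769.
\bibitem[HS]{HS} S. Helmke, P. Slodowy, Loop groups, elliptic singularities and principal bundles over elliptic curves, Banach Center Publ. 62 (2003).
\bibitem[Hu]{Hu} K. Hulek, Projective geometry of elliptic curves, Ast\'erisque 137 (1986).
\bibitem[Ka]{Ka} V. Kac, Infinite dimensional Lie algebras, 3rd ed., Cambridge 1990.
\bibitem[Kar]{Kar} U. Karras, Deformations of cusp singularities, Proc. Sympos. Pure Math. 30 (1977).
\bibitem[La]{La} H. Laufer, Taut two-dimensional singularities, Math. Ann. 205 (1973).
\bibitem[LM]{LM} J. Lepowsky, R. Moody, Hyperbolic Lie algebras and quasi-regular cusps on Hilbert modular surfaces, Math. Ann. 245 (1979).
\bibitem[Lo]{Lo} E. Looijenga, Rational surfaces with an anti-canonical cycle, Ann. of Math. 114 (1981).
\bibitem[Lu]{Lu} D. Luna, Fonctions diff\'erentiables invariantes sous l'op\'eration d'un groupe r\'eductif, Ann. Inst. Fourier 26 (1976).
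\bibitem[Me]{Me} J.-Y. M\'erindol, Les singularit\'es simples elliptiques, leurs d\'eformations, les surfaces de del Pezzo et les transformations quadratiques, Ann. Sci. ENS 15 (1982).
\bibitem[Moh]{Moh} S. Mohrdieck, A Steinberg cross-section for non-connected affine Kac-Moody groups, arXiv:math/0401203.
\bibitem[Mok]{Mok} C. Mokler, On the Steinberg map and Steinberg cross-section for a symmetrizable indefinite Kac-Moody group, Canad. J. Math. 53 (2001).
\bibitem[Na]{Na} I. Nakamura, Infinitesimal deformations of cusp singularities, Hokkaido Math. J. 15, 21--46.
\bibitem[Od]{Od} T. Oda, Convex bodies and algebraic geometry, Springer 1988.
\bibitem[Pi]{Pi} H. Pinkham, Deformations of algebraic varieties with $G_m$ action, Ast\'erisque 20 (1974).
\bibitem[Se]{Se} A. Sevostyanov, The structure of the nilpotent cone, the Kazhdan-Lusztig map and algebraic group analogues of the Slodowy slices, arXiv:0809.0205.
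\bibitem[Sl1]{Sl1} P. Slodowy, Simple singularities and simple algebraic groups, Lecture Notes in Math. 815 (1980).
\bibitem[Sl2]{Sl2} P. Slodowy, A character approach to Looijenga's invariant theory for generalized root systems, Compositio Math. 55 (1985).
\bibitem[Sl3]{Sl3} P. Slodowy, An adjoint quotient for certain groups attached to Kac-Moody algebras, MSRI Publ. 4 (1985).
\bibitem[Sp]{Sp} D. Speyer, Powers of Coxeter elements in infinite groups are reduced, Proc. Amer. Math. Soc. 137 (2009).
\bibitem[St]{St} J. Stevens, Degenerations of elliptic curves and cusp singularities, arXiv:alg-geom/9512014.
\bibitem[Vi]{Vi} E. B. Vinberg, On reductive algebraic semigroups, Amer. Math. Soc. Transl. (2) 169 (1995).
\end{thebibliography}
\end{document}
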